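# Tight Bounds for Distributed First-Order Model Checking on Sparse Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blin et al. proved that on every graph class of bounded expansion, local first-order (FO) formulas can be evaluated in $O(\log n)$ CONGEST rounds, and all FO formulas in $O(D+\log n)$ rounds. We improve these bounds to $O(\log n/\log\log n)$ and $O(D+\log n/\log\log n)$, deterministically. The first bound is optimal: randomized triangle detection requires $\Omega(\log n/\log\log n)$ rounds, even in networks with at most one cycle. The best previous lower bound for triangle detection, in arbitrary networks, was $\Omega(\log\log n)$. We also extend the meta-theorem to all nowhere dense classes, with $n^\varepsilon$ in place of the logarithmic term, and show that no single bound $n^{o(1)}$ holds for all such classes.

## 1. Introduction

The network is a connected $n$-node graph $G$ of diameter $D$, possibly with vertex colours from a fixed finite palette. Nodes have distinct $O(\log n)$-bit identifiers and know a polynomial upper bound on $n$. In each round of CONGEST($B$), a node may send $B$ bits to each neighbour. CONGEST means $B=\Theta(\log n)$. In a *broadcast* algorithm, a node sends the same message to all its neighbours.

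To *evaluate* a formula $\varphi(x)$ means that each node $v$ learns whether $G\models\varphi(v)$. The formula is *local* if, for some fixed $r$, its truth at $v$ depends only on the coloured subgraph induced by the ball $N_r[v]$, rooted at $v$. To *detect* a graph $H$ means that some node rejects if $G$ has a subgraph isomorphic to $H$, and all nodes accept otherwise. Randomized algorithms may err with probability $1/3$.

### Previous results

Nešetřil and Ossona de Mendez [16] showed that every fixed connected subgraph can be detected in $O(\log n)$ rounds on classes of bounded expansion. Blin, Fomin, Fraigniaud, Gay, Golovach, Montealegre, Rapaport and Todinca [5] extended this bound to all local FO formulas, and obtained $O(D+\log n)$ for all FO formulas. To our knowledge these are the best known bounds, and no superconstant lower bound was known for a local formula on such a class. They ask whether $O(D+\operatorname{polylog} n)$ rounds suffice on nowhere dense classes.

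For triangle detection in arbitrary networks, the best known lower bound is $\Omega(\log\log n)$, due to Assadi and Sundaresan [2]. They name $\Omega(\log n)$ as the realistic target.

### New results

Constants may depend on the graph class and on the formula.

**Theorem 1.** On every class of bounded expansion, deterministic broadcast algorithms evaluate

- every local FO formula in $O(1+\log n/\log B)$ rounds of CONGEST($B$), for every $B\ge2$;
- every FO formula in $O(D+\log n/\log B)$ rounds of CONGEST($B$), for every $B\ge\log n$.

In CONGEST these bounds are $O(\log n/\log\log n)$ and $O(D+\log n/\log\log n)$.

**Theorem 2.** Let $H$ be a connected graph containing a cycle. There is $c>0$ such that, for large $n$ and all $B\ge\log n$, detecting $H$ in CONGEST($B$) requires at least $c\log n/\log B-1$ rounds. This holds even if

- the network is promised to be a tree or a copy of $H$ with pendant trees;
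- the nodes share randomness and know $n$ and their neighbours' identifiers;
- the identifiers are exactly $1,\dots,n$.

The formula "$x$ lies in a triangle" is local. Hence **the CONGEST complexity of local FO is $\Theta(\log n/\log\log n)$**, with or without randomness, on every class of bounded expansion that contains all connected graphs with at most one cycle. Planar graphs, outerplanar graphs and graphs of treewidth at most two are examples. The dependence on $B$ is also tight for all $B\ge\log n$.

**Theorem 3.** The following hold in CONGEST. The lower bounds allow randomness.

1. On every nowhere dense class and for every $\varepsilon>0$, deterministic broadcast algorithms evaluate every local FO formula in $O(n^\varepsilon)$ rounds and every FO formula in $O(D+n^\varepsilon)$ rounds.
2. For every function $f(n)=n^{o(1)}$ there is a nowhere dense class of graphs of diameter at most $6$ on which $C_4$ cannot be detected in $O(f(n))$ rounds.
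3. On every subgraph-closed class that is not nowhere dense, detecting some fixed cycle requires $\Omega(n^{1/3}/\log n)$ rounds for infinitely many $n$.

Part 2 answers the question of [5] negatively. By parts 1 and 3, a subgraph-closed class admits $O(n^\varepsilon)$-round algorithms for all local formulas and all $\varepsilon>0$ exactly when it is nowhere dense.

We do not claim that the additive term for non-local formulas is necessary when $D=o(\log n/\log\log n)$. We also do not treat the counting, optimization and certification results of [5].

### Methods

The logarithm in [5] comes from repeatedly peeling off vertices of constant degree. Peeling with a larger threshold $\tau$ takes only $O(\log_\tau n)$ phases, as in Barenboim and Elkin [4]. Two things are needed to exploit this. The phases must run without sending identifiers (Section 3), and the logical part must have cost polynomial in $\tau$ (Sections 4 and 5). For the latter we replace quantifier elimination by a distributed version of the recursion of Grohe, Kreutzer and Siebertz [12], using the locality argument of Dreier and Toruńczyk [8].

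The lower bound (Section 6) can be read independently. We run an algorithm on a regular tree with random identifiers and describe each node by a small sample of its edge transcripts. Two entropy estimates show that the execution locally resembles a model with independent samples. A product formula then transfers this description from the tree to a graph with cycles.

## 2. Preliminaries

Logarithms are binary. A *depth-$r$ minor* is a minor whose branch sets have radius at most $r$. Let $\nabla_r(G)$ be the maximum of $|E(F)|/|V(F)|$ over the depth-$r$ minors $F$ of $G$. A class has *bounded expansion* if each $\nabla_r$ is bounded on it. It is *nowhere dense* if, for each $r$, some clique is not a depth-$r$ minor of any member. Bounded expansion implies nowhere denseness.

We use three standard facts [15]; see also [10, 12].

- **(F1)** On a nowhere dense class, $\nabla_r(G)=O(n^\delta)$ for every $r$ and every $\delta>0$.
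- **(F2)** Let $\mathcal G$ be nowhere dense. For every $r$ there is $s$ such that for every $m$ there is $\ell$ with the following property. If $G\in\mathcal G$ and $W\subseteq V(G)$ has size at least $\ell$, then there are a set $Z$ of at most $s$ vertices and $m$ vertices of $W\setminus Z$ at pairwise distance greater than $r$ in $G-Z$.
- **(F3)** A subgraph-closed class that is not nowhere dense contains, for some $r\ge0$, the $r$-subdivision of every graph.

Our algorithm has an integer parameter $\tau\ge2$. A *narrow step* is a broadcast round with messages of $\tau^{O(1)}$ bits. A *wide step* is a broadcast round with messages of $\tau^{O(1)}\log n$ bits. All our upper bounds follow from one statement, proved in Sections 3–5.

**Proposition 4.** Let $\mathcal G$ be nowhere dense and let $\varphi(x)$ be an FO formula. There is a constant $\rho$ with the following property. If $G\in\mathcal G$ and the nodes know a common $\tau\ge\max(2,\nabla_\rho(G))$, then $\varphi$ can be evaluated deterministically using

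- $O(1)$ wide steps,
- $O(1+\log n/\log\tau)$ narrow steps, and
- if $\varphi$ is not local, $O(D)$ broadcast rounds with $O(\log n)$-bit messages.

*Proof of Theorems 1 and 3(1).* Choose a constant $c$ such that narrow and wide messages have at most $\tau^c$ and $\tau^c\log n$ bits.

For bounded expansion, let $\tau_0\ge2$ be an integer bounding $\nabla_\rho$ on the class, and take $\tau=\max(\tau_0,\lfloor B^{1/(2c)}\rfloor)$. Then $\tau^c=O(\sqrt B)$ and $\log\tau=\Omega(\log B)$. A narrow step costs $O(1)$ rounds, and a wide step costs $O(1+\log n/\sqrt B)$ rounds. This gives Theorem 1.

For a nowhere dense class, (F1) allows $\tau=O(n^\delta)$ for any fixed $\delta>0$. The narrow and wide steps then cost $O(\tau^c\log n)$ rounds in total, which is $O(n^\varepsilon)$ for small $\delta$. ∎

## 3. Computing a good vertex order

We use weak colouring orders [14]. Let $<$ be a linear order of $V(G)$ and let $H$ be a subgraph of $G$. Define $L_r^H(v)$ as the set of all $u$ such that some $v$–$u$ path in $H$ of length at most $r$ has $u$ as its minimum vertex. The *cluster* of $u$ is
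$$C_r^H(u)=\{v:u\in L_r^H(v)\}.$$
It is the radius-$r$ ball around $u$ in $H[\{w:w\ge u\}]$. The *$r$-width* of the order is $\max_v|L_r^G(v)|$.

An order is represented by $O(\log n)$-bit keys. Each node knows its own key, and keys are always sent together with identifiers.

**Lemma 5.** Suppose the $r$-width is $\tau^{O(1)}$ and each node knows its edges in $H$. In $O(1)$ wide steps one can construct, for all $u$, a tree $T_u\subseteq H$ that spans $C_r^H(u)$, is rooted at $u$ and has depth at most $r$. Each node $v$ learns $L_r^H(v)$, its paths to the roots of these trees, and the same data for its neighbours.

*Proof.* We have $L_0^H(v)=\{v\}$ and
$$L_i^H(v)=\{v\}\cup\{u<v:u\in L_{i-1}^H(y)\text{ for some }y\in N_H(v)\}.$$
Nodes broadcast their lists and paths $r+1$ times. When $u$ first enters the list of $v$, node $v$ chooses a witnessing neighbour $y$ as its parent in $T_u$. All lists are subsets of $L_r^G(v)$, so they fit in wide messages. ∎

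This flooding procedure is standard; compare [1]. For the rest of the section, fix $j\ge0$ and an order $<$ of $j$-width at most $k$. Write $L=L_j^G$ and $C=C_j^G$, and put
$$K(v)=\bigcup_{y\in N[v]}L(y).$$
Thus $u\in K(v)$ exactly when $v$ belongs to $C(u)$ or has a neighbour in it. The set $K(v)$ may be large, but $v$ knows it after Lemma 5.

**Lemma 6.** For every $A\subseteq V(G)$,
$$\sum_{v\in A}|K(v)\cap A|\le\bigl(1+3(j+2)\nabla_j(G)\bigr)k|A|.$$

*Proof.* We count pairs $(u,v)\in A^2$ with $u\in K(v)$. At most $k|A|$ of them have $v\in C(u)$.

For each other pair, fix a path $P_{uv}$ that follows $T_u$ from $u$ to a neighbour of $v$ and then steps to $v$. It meets at most $m=(j+2)k$ clusters, including $C(u)$ and $C(v)$.

Mark each vertex of $A$ independently with probability $1/m$. The pair *survives* if $u$ is marked and $P_{uv}$ meets the cluster of no other marked vertex. This has probability at least $\frac1m(1-\frac1m)^{m-1}\ge\frac1{3m}$. In a surviving pair, $v$ is unmarked and lies in no marked vertex's cluster.

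For each marked $u$ occurring in a surviving pair, take as a branch set the union of the paths $P_{uv}-v$ over its surviving pairs. This is a rooted subtree of $T_u$ that avoids the clusters of all other marked vertices. For each unmarked $v$ occurring in a surviving pair, take the branch set $\{v\}$.

These sets are disjoint. They give a depth-$j$ minor with at most $|A|$ vertices and a distinct edge for each surviving pair. So at most $\nabla_j(G)|A|$ pairs survive. Taking expectations proves the lemma. ∎

**Lemma 7.** Suppose $k=\tau^{O(1)}$ and $\nabla_j(G)\le\tau$. An order of $(j+1)$-width $\tau^{O(1)}$ can be computed in $O(1)$ wide steps and $O(1+\log n/\log\tau)$ narrow steps.

*Proof.* Apply Lemma 5 to $G$ with $r=j$. Put $d=8(j+2)\tau^2k$ and $d'=2\tau dk$. We maintain a set $A$ of *active* vertices, initially $V(G)$. At the start of a phase, define for every vertex $z$, active or not,
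$$a(z)=|C(z)\cap A|,\qquad b(z)=|K(z)\cap A|.$$
Call $z$ *light* if $a(z)+b(z)\le d$. As $A$ shrinks, light vertices stay light. Put
$$c(v)=\sum_{z\in K(v),\ z>v,\ z\text{ light}}a(z).$$
The phase deactivates every light $v\in A$ with $c(v)\le d'$.

*Number of phases.* We have $\sum_z a(z)\le k|A|$. Together with Lemma 6 this gives
$$\sum_{v\in A}(a(v)+b(v))\le4(j+2)\tau k|A|.$$
So at most $|A|/(2\tau)$ active vertices are not light.

If $z\in K(v)$ and $z>v$, then there is a $v$–$z$ path of length at most $j+1$ with minimum $v$. Hence $v\in K(z)$. It follows that
$$\sum_{v\in A}c(v)\le\sum_{z\text{ light}}a(z)b(z)\le dk|A|.$$
So at most $|A|/(2\tau)$ active vertices have $c(v)>d'$. Each phase therefore shrinks $A$ by a factor of at least $\tau$, and $O(1+\log n/\log\tau)$ phases empty it.

*Cost of a phase.* Inactive nodes continue to participate. In each step, a node $y$ broadcasts one field for each $z\in L(y)$, in increasing order of $z$. Its neighbours already know $L(y)$ and its parents, so no identifiers are needed.

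First, $\min(a(z),d+1)$ is computed by truncated summation up each tree $T_z$. Each root $z$ also sends its activity bit down $T_z$ and one hop further. This reaches all $v$ with $z\in K(v)$, so every vertex learns whether it is light. Finally, each $z$ disseminates its lightness bit and truncated count in the same way, and every $v$ computes $c(v)$. This takes $O(1)$ steps with messages of $O(k\log d)$ bits.

*The new order.* Put $x\prec v$ if $x$ is deactivated later than $v$, breaking ties by identifier. Say that $v$ *reaches* $x$ if $x\prec v$ and there is a $v$–$x$ path $P$ of length at most $j+1$ whose internal vertices are all $\succ v$.

Consider the phase in which $v$ is deactivated. At its start, $x$ is active and all internal vertices of $P$ are light. Let $z$ be the $<$-minimum of $P-v$. Then $z\in K(v)$ and $x\in C(z)$. There are three cases.

- If $z=x$, there are at most $b(v)\le d$ choices for $x$.
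- If $z$ is internal and $z<v$, then $z$ is a light member of $L(v)$. There are at most $kd$ choices for $x$.
- If $z$ is internal and $z>v$, there are at most $c(v)\le d'$ choices for $x$.

So every vertex reaches at most $d+kd+d'$ vertices. A path of length at most $j+1$ that ends at its $\prec$-minimum splits, at its successive record minima, into at most $j+1$ such reaching paths. The $(j+1)$-width of $\prec$ is therefore at most $(1+d+kd+d')^{j+1}=\tau^{O(1)}$. ∎

The order by identifiers has $0$-width $1$. Applying Lemma 7 repeatedly gives the following.

**Corollary 8.** For fixed $\rho$ and $\tau\ge\max(2,\nabla_\rho(G))$, an order of $\rho$-width $\tau^{O(1)}$ can be computed in $O(1)$ wide steps and $O(1+\log n/\log\tau)$ narrow steps.

## 4. Local types

This section adapts the rank-preserving locality theorem of Dreier and Toruńczyk [8]; see also [12, 13]. In particular, the use of maximal scattered sets in Lemma 10 is theirs. We prove the form that we need.

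Fix $q\ge1$. Put $r_0=1$ and, for $1\le j\le q$,
$$s_j=2\cdot3^{q^2+1}r_{j-1},\qquad r_j=2s_j.$$
Let $\bar a$ be a tuple of vertices of a coloured graph $H$, with $1\le|\bar a|\le q+1-j$. Its *atomic data* $\mathrm{at}_j(\bar a)$ consist of the colours of its entries and the numbers $\min(\operatorname{dist}(a_i,a_l),r_j+1)$. Its *type* is defined by $\mathrm{tp}_0(\bar a)=\mathrm{at}_0(\bar a)$ and
$$\mathrm{tp}_j(\bar a)=(\mathrm{at}_j(\bar a),E_1,\dots,E_{|\bar a|}),\qquad E_i=\{\mathrm{tp}_{j-1}(\bar ab):\operatorname{dist}(a_i,b)\le s_j\}.$$

For a fixed palette there are finitely many types. Below, "determines" always refers to a function that does not depend on the graph. These functions are finite tables and can be built into the algorithm.

**Lemma 9.**

1. $\mathrm{tp}_j(\bar a)$ determines $\mathrm{tp}_j$ of every nonempty subtuple, in any order. For $j\ge1$ it also determines $\mathrm{tp}_{j-1}(\bar a)$.
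2. If $\operatorname{dist}(\bar a,\bar b)>r_j$, then $\mathrm{tp}_j(\bar a)$ and $\mathrm{tp}_j(\bar b)$ determine $\mathrm{tp}_j(\bar a\bar b)$.
3. If $R\ge s_1+\dots+s_q+r_q$ and $N_R^H[v]\subseteq X$, then $\mathrm{tp}_q^H(v)=\mathrm{tp}_q^{H[X]}(v)$.

*Proof.* (1) The first claim follows by induction, projecting the members of each relevant $E_i$. For the second, project any member of the nonempty set $E_1$ onto $\bar a$.

(2) The atomic data are clearly determined. If $c$ is within distance $s_j$ of an entry of $\bar a$, then $\operatorname{dist}(\bar ac,\bar b)>r_j-s_j\ge r_{j-1}$. By induction and (1), $\mathrm{tp}_{j-1}(\bar a\bar bc)$ is determined by $\mathrm{tp}_{j-1}(\bar ac)$ and $\mathrm{tp}_{j-1}(\bar b)$. The case where $c$ is close to $\bar b$ is symmetric.

(3) All vertices occurring in the recursive definition lie within distance $s_1+\dots+s_q$ of $v$. Every distance test concerns paths of length at most $r_q$ between such vertices. ∎

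The *scales* at level $j$ are the numbers $\lambda=2\cdot3^pr_{j-1}$ with $0\le p\le q^2$. They satisfy $2r_{j-1}\le\lambda$ and $3\lambda\le s_j$.

For each $1\le j\le q$, each scale $\lambda$ at level $j$ and each possible one-vertex type $t$ at level $j-1$, choose an inclusion-maximal subset $Z$ of
$$Y_t=\{b:\mathrm{tp}_{j-1}(b)=t\}$$
with pairwise distances greater than $2\lambda$. The list of the numbers $\min(|Z|,q+1)$ is a *summary* of $H$. Any choice of the sets $Z$ is allowed.

**Lemma 10.** For $j\ge1$, the type $\mathrm{tp}_j(\bar a)$ and any summary of $H$ determine the set $\{\mathrm{tp}_{j-1}(\bar ab):b\in V(H)\}$. Consequently, $\mathrm{tp}_q(v)$ and a summary determine the truth at $v$ of every formula of quantifier rank at most $q$.

*Proof.* Put $r=r_{j-1}$. The types of extensions with $\operatorname{dist}(b,\bar a)\le r$ are listed in the sets $E_i$. By Lemma 9(2), it remains to decide, for each $t$, whether $Y_t$ has a vertex at distance greater than $r$ from $\bar a$.

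The sets $E_i$ tell us whether $Y_t$ has a vertex whose distance from $\bar a$ lies in $(r,s_j]$. If so, we are done. Otherwise $Y_t$ splits into *near* vertices, at distance at most $r$ from $\bar a$, and *far* vertices, at distance greater than $s_j$.

The $q^2+1$ intervals $(\lambda,3\lambda]$ are disjoint, and $|\bar a|\le q$. So one of these intervals contains no distance between entries of $\bar a$. For this $\lambda$, "distance at most $\lambda$" is an equivalence relation on the entries, and different classes are more than $3\lambda$ apart. The atomic data determine such a $\lambda$ and its classes. The sets $E_i$ determine the number $m\le q$ of classes within distance $r$ of $Y_t$.

The near vertices thus form $m$ nonempty groups, one for each such class. Distances within a group are at most $\lambda+2r\le2\lambda$. Distances between groups exceed $3\lambda-2r\ge2\lambda$. Distances between near and far vertices exceed $s_j-r\ge2\lambda$.

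Hence the maximal set $Z$ has exactly one vertex in each group, and it has a further vertex exactly when a far vertex exists. The summary tells us whether $|Z|>m$, which proves the first claim.

By induction on $j$, the type $\mathrm{tp}_j(\bar a)$ and the summary therefore determine all formulas of quantifier rank at most $j$ at $\bar a$. The base case holds because $\mathrm{at}_0$ records colours, equality and adjacency. ∎

Let $S=\{z_1,\dots,z_p\}\subseteq V(H)$, with $p$ bounded by a constant. To *isolate* $S$, first give each vertex $v$ new colours recording $\min(\operatorname{dist}_H(v,z_l),r_q+1)$ for each $l$. Then delete all edges incident with $S$. Call the result $H'$. It has the same vertex set as $H$.

**Lemma 11.** The type $\mathrm{tp}_j^{H'}(\bar a)$ and any summary of $H'$ determine $\mathrm{tp}_j^H(\bar a)$.

*Proof.* We have
$$\operatorname{dist}_H(x,y)=\min\Bigl(\operatorname{dist}_{H'}(x,y),\ \min_l\bigl(\operatorname{dist}_H(x,z_l)+\operatorname{dist}_H(z_l,y)\bigr)\Bigr).$$
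This recovers the atomic data, and settles $j=0$.

For $j\ge1$, the inequality $\operatorname{dist}_H(a_i,b)\le s_j$ holds exactly when $\operatorname{dist}_{H'}(a_i,b)\le s_j$ or the new colours of $a_i$ and $b$ certify it. The $H'$-types of extensions of the first kind form $E_i^{H'}$. Those of the second kind are obtained by filtering the set from Lemma 10 by colours. By induction, all these types can be translated into $H$-types. This gives $E_i^H$. ∎

## 5. Proof of Proposition 4

Let $q\ge1$ bound the quantifier rank of $\varphi$. Choose $R$ as in Lemma 9(3), and at least the locality radius of $\varphi$ if $\varphi$ is local. Put $\rho=2R$. By Corollary 8, compute an order of $2R$-width at most $k=\tau^{O(1)}$. No further narrow steps are needed.

Apply (F2) with radius $2R$ to obtain $s$, and then with $m=2s+2$ to obtain $\ell$. The constant $\ell$ does not depend on $\tau$.

### Arenas

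We build a hierarchy of coloured subgraphs of $G$, called *arenas*. The only arena of depth $0$ is $G$. An arena $H$ of depth less than $\ell$ has one child $H_u$ for each $u\in V(H)$, constructed as follows.

1. Let $X_u=C_{2R}^H(u)$, and let $T_u\subseteq H$ be its tree from Lemma 5. We call $T_u$ the *tree of the arena $H_u$*.
2. Let $S_u$ consist of $u$ and of those vertices of $X_u$ that lie on the path from $u$ to the root in the tree of $H$ or of an ancestor of $H$. (The arena $G$ has no tree.)
3. Obtain $H_u$ from $H[X_u]$ by isolating $S_u$.

This is the splitter strategy of [12]. We have $|S_u|\le\ell(2R+1)$, so all palettes have constant size.

**Lemma 12.** Every arena of depth $\ell$ is edgeless.

*Proof.* Consider a branch $H_0\supseteq\dots\supseteq H_\ell$. Let $T_i\subseteq H_i$ be the tree of $H_{i+1}$, and let $u_i$ be its root. Suppose $H_\ell$ has an edge. Then every $T_i$ has at least two vertices. So $u_i$ is incident with an edge of $H_i$, but with no edge of $H_{i+1}$. In particular, $u_0,\dots,u_{\ell-1}$ are distinct.

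For $i<i'$, let $P(i,i')$ be the $u_{i'}$–$u_i$ path in $T_i$. It lies in $H_i$ and has length between $1$ and $2R$. By step 2, none of its vertices is incident with an edge of $H_{i'+1}$.

By (F2), there are a set $Z$ of size at most $s$ and indices $i_1<\dots<i_{2s+2}$ whose roots lie outside $Z$ and are pairwise more than $2R$ apart in $G-Z$. By the previous paragraph, the $s+1$ paths $P(i_1,i_2),P(i_3,i_4),\dots$ are vertex-disjoint. One of them avoids $Z$, a contradiction. ∎

An arena is named by its sequence of roots, which takes $O(\log n)$ bits. A vertex belongs to at most $k^i$ arenas of depth $i$. So one wide step in every arena can be simulated by a single wide step of $G$, tagging messages with arena names.

The hierarchy is built in $O(1)$ wide steps. Step 1 is Lemma 5. The root $u$ knows its paths in the earlier trees and sends them down $T_u$, which defines and indexes $S_u$. The new colours are found by flooding from each vertex of $S_u$ for $r_q$ steps inside $H[X_u]$.

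### Computing summaries

Suppose the vertices of a subgraph $F$ know their types $\mathrm{tp}_q^F$, and a rooted tree $T\subseteq G$ spans $V(F)$. Each set $Z$ in a summary of $F$ can be built greedily. Use $T$ to select the remaining candidate of smallest identifier. Then flood from it for $2\lambda$ steps in $F$ to discard all candidates within that distance. Stop after $q+1$ selections, or when no candidate remains.

There are only constantly many sets $Z$. So all vertices of $F$ learn a summary in $O(1+\operatorname{depth}T)$ broadcast rounds with $O(\log n)$-bit messages.

### Computing types

We compute $\mathrm{tp}_q^H(v)$ for all arenas $H$ and all $v\in V(H)$, from depth $\ell$ back to depth $0$. At depth $\ell$, the type of a vertex depends only on its colours, by Lemma 12.

Suppose the types in all children $H_u$ of $H$ are known. Compute a summary of each $H_u$ using $T_u$. By Lemma 11, each $v\in X_u$ then knows $\mathrm{tp}_q^{H[X_u]}(v)$.

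In $R$ steps, each $v$ also finds $u=\min N_R^H[v]$. Every vertex of this ball is joined to $u$, through $v$, by a walk of length at most $2R$ inside the ball. Hence $N_R^H[v]\subseteq X_u$, and Lemma 9(3) gives
$$\mathrm{tp}_q^H(v)=\mathrm{tp}_q^{H[X_u]}(v).$$
The whole computation takes $O(1)$ wide steps.

### Evaluating the formula

If $\varphi$ is local, use $T_u$ to compute a summary of $G[X_u]$ for each cluster $X_u$ of the arena $G$. This takes $O(1)$ wide steps. For $u=\min N_R^G[v]$, locality gives $G\models\varphi(v)$ if and only if $G[X_u]\models\varphi(v)$. Node $v$ decides the latter by Lemma 10.

Otherwise, elect a leader and build a BFS tree of $G$ in $O(D)$ rounds by standard flooding with echo. Use this tree to compute a summary of $G$ in $O(D)$ rounds, and apply Lemma 10. ∎

## 6. The lower bound: proof of Theorem 2

### 6.1 Setup

Let $h=|V(H)|$, and consider a $t$-round algorithm with $B$-bit messages. Private coins can be read from the shared random string, indexed by identifier. Fix this string. All estimates below hold for every choice of it, and we average at the end.

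Ports are ordered by the neighbours' identifiers. We add a round $0$ in which neighbours exchange identifiers. The *transcript* $\sigma_{uv}$ of a directed edge is the pair consisting of everything sent from $u$ to $v$ and everything sent from $v$ to $u$. It has $L=2B(t+1)$ bits. Write $\bar\sigma$ for the reversed pair, so that $\sigma_{vu}=\bar\sigma_{uv}$. Put
$$\Delta=2h^2L^4,\qquad\epsilon=L^{-1/2}.$$

We first run the algorithm on infinite $\Delta$-regular graphs, with identifiers drawn independently and uniformly from $\{1,\dots,n\}$. A node that sees a repeated identifier in its closed neighbourhood sends zeros after round $0$ and accepts. On other views that cannot occur in a legal execution, define the algorithm arbitrarily. The execution then commutes with graph isomorphisms. Each output depends only on the ball of radius $t+1$ around its node.

Let $\mathbb T$ be the $\Delta$-regular tree. We write $\mathsf H$ for entropy, $I$ for mutual information, and $\|\cdot\|$ for total variation distance. By Pinsker's inequality, relative entropy at most $2/L$ implies distance at most $\epsilon$.

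### 6.2 Two estimates on the tree

The transcripts $X_1,\dots,X_\Delta$ on the edges leaving a vertex of $\mathbb T$ are exchangeable. For a number $k$ to be chosen, call $\theta=(X_1,\dots,X_k)$ the *sample* of that vertex. Let $p(\theta)$ be its law, and let $P_d(\theta;\sigma_1,\dots,\sigma_d)$ be the law of $(\theta,X_{k+1},\dots,X_{k+d})$. Define
$$\kappa(\sigma\mid\theta)=\frac{P_1(\theta;\sigma)}{p(\theta)},\qquad P_d^\circ(\theta;\sigma_1,\dots,\sigma_d)=p(\theta)\prod_{i=1}^d\kappa(\sigma_i\mid\theta),$$
with $P_d^\circ=0$ where $p(\theta)=0$.

The first estimate says that, given the sample, a few further transcripts are almost independent. It is the standard correlation-rounding argument; see, for example, [17].

**Lemma 13.** There is $k\le h^2L^2$ such that $\|P_d-P_d^\circ\|\le\epsilon$ for all $d\le h$.

*Proof.* Put $\eta_i=\mathsf H(X_{i+1}\mid X_1,\dots,X_i)$. These numbers lie in $[0,L]$, and they are non-increasing by exchangeability. Among the $hL^2$ values $k=0,h,2h,\dots,(hL^2-1)h$, one therefore satisfies $\eta_k-\eta_{k+h}\le1/(hL)$. For this $k$, the relative entropy of $P_d$ with respect to $P_d^\circ$ is
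$$\sum_{i=0}^{d-1}(\eta_k-\eta_{k+i})\le1/L.\qquad∎$$

Fix this $k$. For an edge $uv$ of $\mathbb T$, let $\theta$ and $\theta'$ be samples at $u$ and $v$, each taken on $k$ fixed edges other than $uv$. Let $M(\theta,\sigma,\theta')$ be the law of $(\theta,\sigma_{uv},\theta')$, and let $\mu(\theta,\theta')$ be the law of $(\theta,\theta')$.

The second estimate says that adjacent samples are almost independent. It is a variant of the edge–vertex entropy inequality for factors of i.i.d. [3, 6]. We prove it by revealing growing balls, in the spirit of [7].

**Lemma 14.** $\|\mu-p\otimes p\|\le\epsilon$.

*Proof.* Deleting $uv$ splits $\mathbb T$ into two sides. Let $U_j$ be the list of identifiers on the side of $u$ within distance $j$ of $u$. Define $V_j$ likewise for $v$, and let $U_{-1}$ and $V_{-1}$ be empty. Put $c_j=I(\theta;\theta'\mid U_j,V_j)$. Then $c_{-1}=I(\theta;\theta')$, and $c_j=0$ for large $j$.

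Apply the inequality $I(X;Y\mid Z)\le I(X;Y\mid Z,W)+I(X;W\mid Z)$ twice, first with $W=V_j$ and then with $W=U_j$. For $j\ge0$ this gives
$$c_{j-1}-c_j\le I(\theta;V_j\mid U_{j-1},V_{j-1})+I(\theta';U_j\mid U_{j-1},V_j).$$
The lists $U_j$ and $V_j$ are independent given $(U_{j-1},V_{j-1})$. So conditioning the first term also on $U_j$ cannot decrease it, and
$$c_{j-1}-c_j\le I(\theta;V_j\mid U_j,V_{j-1})+I(\theta';U_j\mid U_{j-1},V_j).\tag{1}$$

Now $Z_j=(U_j,V_{j-1})$ lists all identifiers within distance $j$ of $u$. The identifiers at distance exactly $j+1$ form blocks $Y_1,\dots,Y_\Delta$, one for each branch at $u$. These blocks are independent given $Z_j$, so
$$\sum_{i=1}^\Delta I(\theta;Y_i\mid Z_j)\le I(\theta;Z_{j+1}\mid Z_j).$$
By symmetry, the $\Delta-k$ branches whose edges are not sampled contribute equally to the sum. One of them is the branch through $v$. Hence the first term on the right of (1) is at most $I(\theta;Z_{j+1}\mid Z_j)/(\Delta-k)$.

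By the chain rule, these bounds sum over $j$ to at most $\mathsf H(\theta)/(\Delta-k)$. The second term of (1) is symmetric. Therefore
$$I(\theta;\theta')\le\frac{2kL}{\Delta-k}\le\frac2L.\qquad∎$$

### 6.3 Closing the cycles

Let $S_d$ be the infinite rooted tree in which the root has $\Delta-d$ children and every other vertex has $\Delta-1$ children. Let $F$ be a finite connected graph of maximum degree at most $h$, and write $d_v$ for the degree of $v$ in $F$. Form a $\Delta$-regular graph $\widehat F$ by attaching to each $v\in V(F)$ a copy $S(v)$ of $S_{d_v}$ rooted at $v$. If $F$ is a tree, then $\widehat F\cong\mathbb T$.

**Lemma 15.** For each $v\in V(H)$, the joint law of the outputs in $S(v)\subseteq\widehat H$ is within distance $2h^2\epsilon$ of the joint law of the outputs in a copy of $S_{d_v}$ in $\mathbb T$.

*Proof.* **A product formula.** Give the root of $S_d$ an additional $d$ dangling edges, with prescribed transcripts $\sigma_1,\dots,\sigma_d$. Given the identifiers in $S_d$, we can run the algorithm there, feeding the root the prescribed incoming messages. Call the identifiers *consistent* if the root sends the prescribed outgoing messages. Let $W_d(\theta;\sigma_1,\dots,\sigma_d)$ be the probability that they are consistent and that the transcripts on the root's first $k$ child edges equal $\theta$.

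In $\widehat F$, let $\theta_v$ be the sample on the first $k$ child edges of $v$, and put $\sigma_v=(\sigma_{vu})_{u\in N_F(v)}$. By induction on rounds, the edges of $F$ carry prescribed transcripts exactly when the identifiers in every $S(v)$ are consistent with them. The identifiers in different trees $S(v)$ are independent. So the joint law of the samples and of the transcripts on $F$ is
$$Q_F=\prod_{v\in V(F)}W_{d_v}(\theta_v;\sigma_v).\tag{2}$$

The same argument shows that, given $\sigma_v$, the identifiers in $S(v)$ have their original law conditioned on consistency with $\sigma_v$. This conditional law does not depend on $F$. These identifiers and $\sigma_v$ determine all outputs in $S(v)$. It therefore suffices to show that the law of $(\theta_v,\sigma_v)$ under $Q_H$ is within $2h^2\epsilon$ of $P_{d_v}$.

Put $\alpha(\sigma)=\sum_\theta W_1(\theta;\sigma)$. Applying (2) to a single edge and to a star gives
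$$M(\theta,\sigma,\theta')=W_1(\theta;\sigma)\,W_1(\theta';\bar\sigma),\tag{3}$$
$$P_d(\theta;\sigma_1,\dots,\sigma_d)=W_d(\theta;\sigma_1,\dots,\sigma_d)\prod_i\alpha(\bar\sigma_i).$$
Let $f_d=P_d/P_d^\circ$, with $f_d=0$ where $P_d^\circ=0$. Wherever $P_d^\circ>0$, the factors $\alpha$ cancel in this ratio, and
$$W_d(\theta;\sigma_1,\dots,\sigma_d)=f_d\cdot p(\theta)^{1-d}\prod_iW_1(\theta;\sigma_i).\tag{4}$$

**A reference law.** Define a probability law $\Pi$ as follows. Draw the samples $\theta_v$, for $v\in V(H)$, independently from $p$. Then, independently for each edge $uv$ of $H$, draw $\sigma_{uv}$ from $M(\cdot\mid\theta_u,\theta_v)$. Use the uniform law if $\mu(\theta_u,\theta_v)=0$. By (3), the orientation chosen for the edge does not matter.

Write
$$f_v=f_{d_v}(\theta_v;\sigma_v),\qquad g_{uv}=\frac{\mu(\theta_u,\theta_v)}{p(\theta_u)p(\theta_v)}.$$
We claim that on the support of $\Pi$,
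$$Q_H\ \ge\ \Pi\cdot\prod_{v\in V(H)}f_v\prod_{uv\in E(H)}g_{uv}.\tag{5}$$
This is trivial if some $g_{uv}$ vanishes. Otherwise every $M(\theta_u,\sigma_{uv},\theta_v)$ is positive, so every $P_{d_v}^\circ(\theta_v;\sigma_v)$ is positive. Substituting (4) into (2) and pairing the factors $W_1$ by (3) then gives
$$Q_H=\prod_v f_v\,p(\theta_v)\ \prod_{uv}\frac{M(\theta_u,\sigma_{uv},\theta_v)}{p(\theta_u)p(\theta_v)}.$$
This is the right side of (5).

**The factors are rarely much smaller than one.** Write $x_+=\max(x,0)$. By Lemma 14,
$$\mathbb E_\Pi(1-g_{uv})_+=\|\mu-p\otimes p\|\le\epsilon.$$

Let $\Pi_v$ be the law of $(\theta_v,\sigma_v)$ under $\Pi$. Given $\theta_v=\theta$, the entries of $\sigma_v$ are independent under $\Pi$, each with law
$$\kappa'(\sigma\mid\theta)=\sum_{\theta'}p(\theta')\,M(\sigma\mid\theta,\theta').$$
On the other hand, $\kappa(\sigma\mid\theta)=\sum_{\theta'}\mu(\theta'\mid\theta)\,M(\sigma\mid\theta,\theta')$. By Lemma 14, the distance between $\kappa'(\cdot\mid\theta)$ and $\kappa(\cdot\mid\theta)$, averaged over $\theta\sim p$, is at most $\epsilon$. Hence $\|\Pi_v-P_{d_v}^\circ\|\le d_v\epsilon$.

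The function $(1-f_d)_+$ takes values in $[0,1]$, and its mean under $P_d^\circ$ is $\|P_d-P_d^\circ\|\le\epsilon$. Therefore
$$\mathbb E_\Pi(1-f_v)_+\le(d_v+1)\epsilon,\qquad\|\Pi_v-P_{d_v}\|\le(d_v+1)\epsilon.$$

**Conclusion.** For nonnegative numbers, $(1-\prod_ix_i)_+\le\sum_i(1-x_i)_+$. Since $Q_H$ and $\Pi$ are both probability laws, (5) gives
$$\|Q_H-\Pi\|=\mathbb E_\Pi\Bigl(1-\frac{Q_H}{\Pi}\Bigr)_+\le\bigl(3|E(H)|+h\bigr)\epsilon.$$
So the law of $(\theta_v,\sigma_v)$ under $Q_H$ is within $(3|E(H)|+2h)\epsilon\le2h^2\epsilon$ of $P_{d_v}$. ∎

### 6.4 Finite networks

Suppose $t+1\le c\log n/\log B$, where $c\le1$. Then $t+1\le B$, so $\Delta\le32h^2B^8$. If $c=c(h)$ is small enough and $n$ is large, then
$$h\Delta^{4t+4}\le n^{1/3}.$$

The *depth* of a vertex of $\widehat H$ is its distance from $V(H)$. The vertices of depth at most $4t+4$ form the *core*, which has at most $n^{1/3}$ vertices. Obtain an $n$-node graph $G^+$ from the core by attaching leaves to one vertex of depth $4t+4$. Obtain a tree $G^-$ from $G^+$ by deleting the edges of $H$ outside a spanning tree of $H$.

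Give both graphs the same uniformly random permutation of $1,\dots,n$ as identifiers. On the core, this assignment is within distance $n^{-1/3}$ of independent uniform identifiers, since the latter collide with probability at most $n^{-1/3}$.

Consider the execution on $G^+$. Let $\mathcal F$ be the event that some vertex of depth greater than $t$ rejects. Such a vertex has the same output in $G^-$, because only vertices of $H$ have different initial knowledge. Thus
$$\Pr[\mathcal F]\le\Pr[G^-\text{ is rejected}].$$

For $v\in V(H)$, let $\mathcal E_v$ be the event that some vertex of $S(v)$ of depth at most $t$ rejects. Let $\pi$ be the probability that, in a copy of $S_{d_v}$ in $\mathbb T$, some vertex within distance $t$ of the root rejects. For the moment, use independent identifiers on the core. Lemma 15 gives
$$\Pr[\mathcal E_v]\le\pi+2h^2\epsilon.$$

Below each of $\Delta-h$ distinct children of $v$, choose a vertex $w$ of depth $2t+2$. The balls of radius $2t+1$ around these vertices are disjoint, lie in the core, and are isomorphic to balls of $\mathbb T$. Regard each $w$, with $\Delta-d_v$ of its branches, as the root of a copy of $S_{d_v}$. Let $\mathcal F_w$ be the event that a vertex of this copy within distance $t$ of $w$ rejects.

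Each $\mathcal F_w$ depends only on the identifiers in its ball. So these events are independent, and each has probability $\pi$. Each also implies $\mathcal F$. Since $\pi(1-\pi)^m\le1/m$ for $m\ge1$, we have $\min(\pi,(1-\pi)^m)\le m^{-1/2}$. Hence
$$\Pr[\mathcal E_v\text{ and no }\mathcal F_w]\le\min\bigl(\pi+2h^2\epsilon,\ (1-\pi)^{\Delta-h}\bigr)\le2h^2\epsilon+(\Delta-h)^{-1/2}.$$

This event depends only on the core, so returning to a random permutation adds at most $n^{-1/3}$ to its probability. If $G^+$ is rejected and $\mathcal F$ fails, then this event occurs for some $v$. Therefore
$$\Pr[G^+\text{ is rejected}]\le\Pr[G^-\text{ is rejected}]+h\bigl(2h^2\epsilon+(\Delta-h)^{-1/2}+n^{-1/3}\bigr).$$

The last term is $o(1)$, because $L\ge\log n$. The inequality survives averaging over the shared random string. But a correct algorithm rejects $G^+$ with probability at least $2/3$ and $G^-$ with probability at most $1/3$. This contradiction proves Theorem 2. ∎

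## 7. Proof of Theorem 3, parts 2 and 3

We apply the disjointness reduction of Drucker, Kuhn and Oshman [9] to graphs of large girth.

Let $F$ be an $N$-vertex graph of girth greater than $4$. For $X,Y\subseteq E(F)$, construct $G_F(X,Y)$ as follows. Take two copies of $V(F)$, with edge set $X$ on the first and $Y$ on the second. Join corresponding vertices by a perfect matching. Add an apex, joined to every vertex of the first copy by a separate path of length two.

This graph has $3N+1$ vertices and diameter at most $6$. Cycles through the apex have length at least $5$, and neither copy contains a $4$-cycle. So the graph contains a $4$-cycle exactly when $X\cap Y\ne\emptyset$.

Two players holding $X$ and $Y$ can simulate a round by exchanging the $O(N\log N)$ bits that cross the matching. Set disjointness on $m$ elements has randomized communication complexity $\Omega(m)$ [18]. Detecting $C_4$ on these graphs therefore requires
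$$\Omega\bigl(|E(F)|/(N\log N)\bigr)\text{ rounds}.\tag{6}$$

**Part 2.** For every $g\ge4$ and all large $N$, there is an $N$-vertex graph of girth greater than $g$ with at least $N^{1+1/g}$ edges, by Erdős's deletion argument [11]. Since $f(n)=n^{o(1)}$, we can choose such graphs $F_g$, of increasing orders $N_g$, with
$$N_g^{1/g}\ge g\,f(3N_g+1)\log N_g.$$
Let $\mathcal G$ consist of all graphs $G_{F_g}(X,Y)$. By (6), detection requires $\Omega(g\,f(n))$ rounds at $n=3N_g+1$.

It remains to show that $\mathcal G$ is nowhere dense. Fix $r$, and suppose $K_p$ is a depth-$r$ minor of $G_{F_g}(X,Y)$ with $g\ge6r+3$. Discard the branch set containing the apex, if there is one. The remaining branch sets lie in a ball of radius $3r+1$ of the graph without the apex.

This ball projects into a ball of radius $3r+1$ of $F_g$, which induces a tree. The preimage of that tree is a subgraph of two matched copies of the tree, with pendant edges added. It has treewidth at most $3$, so $p\le5$. Only finitely many members of $\mathcal G$ have $g<6r+3$. Hence $\mathcal G$ is nowhere dense.

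**Part 3.** Take $r$ from (F3). Let $F$ be the incidence graph of a projective plane, which has girth $6$ and $\Theta(N^{3/2})$ edges. The $r$-subdivision of $G_F(X,Y)$ belongs to the class and has $n=O(N^{3/2})$ vertices. It contains a cycle of length $4(r+1)$ exactly when $X\cap Y\ne\emptyset$. The cut between the players still has $N$ edges. So the bound (6) applies, and gives $\Omega(N^{1/2}/\log N)=\Omega(n^{1/3}/\log n)$ rounds. ∎
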